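\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cost}{\mathsf{space}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the space complexity of private continual counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the memory needed to generate correlated noise for differentially private continual counting. The stream has length $n$, and the noise at time $t$ is $(Ly)_t$, where $y$ is Gaussian and $L$ is lower-triangular. Andersson and Yehudayoff proved that the standard choice of $L$, convolution with $1/\sqrt{1-x}$, needs a buffer of $\Omega(n)$ numbers in the continuous streaming model. We pass from this one matrix to all matrices, and determine the tradeoff between space and accuracy.

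With a buffer of size $\beta\le\log n$, the least possible error is $\Theta(\beta n^{1/(4\beta)})$. For $\beta\ge\log n$, it is $\frac{\log n}{\pi}+\Theta(1+e^{-2\pi^2\beta/\log n}\log n)$. The lower bounds hold for every $L$, and the upper bounds use Toeplitz matrices. In particular, the space needed to come within an additive constant of the optimal error is $\Theta(\log n\log\log n)$. The best previous upper bound was $O(\log^2 n)$, and this answers a question of Dvijotham, McMahan, Pillutla, Steinke and Thakurta.
\end{abstract}

\maketitle

\section{Introduction}

In online convolution, numbers $y_0,y_1,\ldots$ arrive one by one, and $(Ly)_t$ must be reported at time $t$ for a fixed lower-triangular Toeplitz matrix $L$. Andersson and Yehudayoff~\cite{AY} introduced a model for the memory cost of this task, in which the state depends continuously on the input. They showed that the cost on infinite streams is the degree of the generating function of $L$ as a rational function. They also showed that the matrix $T_{1/2}$ generated by $1/\sqrt{1-x}$ needs space $\Omega(n)$ on streams of length $n$.

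The interest in $T_{1/2}$ comes from differentially private continual counting \cite{DNPR,CSS}, where it gives nearly optimal noise~\cite{FHU,HUU}. In that application, however, we are free to choose the matrix, and the linear lower bound does not survive a small change of it. Dvijotham, McMahan, Pillutla, Steinke and Thakurta~\cite{DMPST} found a Toeplitz matrix that is almost as accurate as $T_{1/2}$ and needs space only $O(\log^2 n)$. They asked whether $\log^2 n$ can be improved.

How much space does a given accuracy require? A lower bound for this question has to cover every matrix, including those with no Toeplitz structure, and to our knowledge no such asymptotic bound was known. We prove one for every buffer size, together with matching algorithms.

\subsection{The model}

Throughout, $n\ge3$, logarithms are natural, and $n\times n$ matrices are zero-indexed. The letters $c,C$ denote positive absolute constants that may change from line to line. We use the model of~\cite{AY}.

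\begin{definition}[streaming model]
An algorithm with buffer size $\beta$ starts from a fixed state. At time $t$ it reads $y_t$, moves to the state $s^{(t)}=u^{(t)}(s^{(t-1)},y_t)\in\R^\beta$, and outputs $m^{(t)}(s^{(t)})$. The state must be a continuous function of $(y_0,\ldots,y_t)$, and the maps are otherwise arbitrary. For a lower-triangular $n\times n$ matrix $L$, let $\cost(L)$ be the least buffer size of an algorithm that outputs $(Ly)_t$ for all $y$ and all $t<n$.
\end{definition}

For a matrix $M$, let $M^{[t]}$ be the submatrix with rows $i\ge t$ and columns $j\le t$. The next lemma is essentially known. Its lower bound is the Borsuk--Ulam argument of~\cite{AY}, and its upper bound is classical realization theory~\cite{DV}. The two lemmas of this introduction are proved in Section~\ref{sec:basic}.

\begin{lemma}[space is rank]\label{lem:rank}
$\cost(L)=\max_t\rank L^{[t]}$.
\end{lemma}

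\subsection{Factorizations}

Let $A$ be the $n\times n$ lower-triangular all-ones matrix, so that $Az$ lists the prefix sums of $z$. A factorization $A=LR$ defines the private mechanism
$$z\mapsto Az+\zeta\,\|R\|_{1\to2}\,Ly .$$
Here $y$ is a standard Gaussian vector, $\|R\|_{1\to2}$ is the largest Euclidean norm of a column of $R$, and $\zeta$ depends only on the privacy parameters (see e.g.~\cite{DMPST}). Let $\|L\|_{2\to\infty}$ be the largest Euclidean norm of a row of $L$.

\begin{definition}
For an invertible lower-triangular $L$, let
$$\err(L)=\|L\|_{2\to\infty}\,\|L^{-1}A\|_{1\to2}.$$
Let $E(n,\beta)$ be the infimum of $\err(L)$ over all such $L$ with $\cost(L)\le\beta$.
\end{definition}

The largest standard deviation of the noise is $\zeta\cdot\err(L)$. Some mechanisms, such as the binary tree mechanism, use a rectangular $L$. They are covered as well.

\begin{lemma}[rectangular factors do not help]\label{lem:rect}
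Let $A=LR$, where $L$ is $n\times m$. Suppose that an algorithm with buffer size $\beta$ outputs $Ly$, reading at each time a block of new coordinates of $y$, of any prescribed length. Then there is an invertible lower-triangular $L'$ with $\cost(L')\le\beta$ and with the same row norms as $L$, such that each column of $(L')^{-1}A$ is at most as long as the corresponding column of $R$.
\end{lemma}

With unlimited space, the optimal error is the factorization norm $\gamma_2(A)=\inf_L\err(L)$. It is known to be $\frac{\log n}{\pi}+O(1)$~\cite{Mat}. The following explicit form is obtained along the way:
\begin{equation}\label{eq:gamma}
\frac{\log n}{\pi}+\frac1{2\pi}\le\gamma_2(A)\le\err(T_{1/2})\le\frac{\log n}{\pi}+\frac43 .
\end{equation}

\subsection{Results}

Our two main theorems together cover all buffer sizes. The implied constants are absolute.

\begin{theorem}\label{thm:small}
For $1\le\beta\le\log n$,
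$$E(n,\beta)=\Theta\big(\beta\, n^{1/(4\beta)}\big).$$
\end{theorem}

\begin{theorem}\label{thm:large}
For $\beta\ge\log n$,
$$E(n,\beta)=\frac{\log n}{\pi}+\Theta\big(1+e^{-2\pi^2\beta/\log n}\,\log n\big).$$
\end{theorem}

Both upper bounds are attained by explicit Toeplitz matrices whose generating functions are rational of degree at most $\beta$. Both lower bounds hold even for the smaller quantity $\frac1n\|L\|_F\|L^{-1}A\|_F$. So the theorems remain true if the variance of the noise is averaged over time rather than maximized.

Solving for $\beta$ gives the space complexity with its leading constant.

\begin{corollary}\label{cor:add}
For $2\le\mu\le\log n$, the least $\beta$ with $E(n,\beta)\le\gamma_2(A)+\mu$ is
$$\frac{\log n}{2\pi^2}\,\log\frac{\log n}{\mu}\pm O(\log n).$$
\end{corollary}

The constant term in Theorem~\ref{thm:large} hides the gap between $\gamma_2(A)$ and the best Toeplitz error. Matrices that are not Toeplitz close this gap in the same order of space.

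\begin{theorem}\label{thm:opt}
For $0<\varepsilon\le1/2$, there is $\beta=O(\log(n/\varepsilon)\log(1/\varepsilon))$ such that
$$E(n,\beta)\le(1+\varepsilon)\gamma_2(A).$$
\end{theorem}

\subsection{Applications}

The strongest earlier tradeoffs that we know of are those of~\cite{DMPST}. That paper achieves error $\err(T_{1/2})+\mu$ with a Toeplitz matrix in space $O(\log^2(n/\mu))$. It also achieves error $(1+o(1))\gamma_2(A)$ with a recursive construction in space $\tilde O(\log n)$, and error $O(n^{1/6})$ in constant space. Its lower bounds under a memory constraint are numerical and concern Toeplitz matrices. Other sublinear-space constructions are based on binning~\cite{AP,HKU}.

The question in~\cite{DMPST} is whether $\log^2 n$ can be improved with a Toeplitz factorization, or with error $\gamma_2(A)+O(1)$. Both can be done at once. A Toeplitz matrix has error $\gamma_2(A)+2$ in space
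$$(1+o(1))\,\frac{\log n\,\log\log n}{2\pi^2},$$
and no factorization has error $\gamma_2(A)+O(1)$ in asymptotically less space. By Theorem~\ref{thm:opt}, space $O(\log n\log\log n)$ even suffices for error $\gamma_2(A)+o(1)$.

The theorems settle the coarser accuracy targets too. Error $(1+o(1))\gamma_2(A)$ is possible exactly when $\beta/\log n\to\infty$. Error $O(\log n)$ requires $\beta=\Omega(\log n)$, so the binary tree mechanism~\cite{DNPR,CSS} uses optimal space up to a constant factor. With a constant number of buffers, the error is polynomial in $n$, with exponent exactly $1/(4\beta)$.

In private learning one usually generates the increments $A^{-1}Ly$ of the noise. One more buffer recovers $Ly$ from them, so the lower bounds apply there with $\beta+1$ in place of $\beta$.

\begin{remark}
As in~\cite{AY}, the output is computed from the state. Letting it also depend directly on the previous state and the current input, as in~\cite{AP}, changes the space by at most one. This can affect the exponent in Theorem~\ref{thm:small}, but not Theorem~\ref{thm:large}. The lower bounds concern mechanisms that add linear noise $Ly$ and read $y$ once. They do not cover other kinds of noise, or the regeneration of old noise from a pseudorandom seed~\cite{KMPL}.
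\end{remark}

\section{A lower bound mechanism}\label{sec:mech}

This section sets up the two tools that the lower bounds use. The first describes what an algorithm remembers. The second describes what an accurate factorization looks like.

\subsection*{Chains}

\begin{definition}
A chain is a sequence of pairs of orthogonal projections $Q_i\preceq P_i$ such that both $(Q_i)$ and $(P_i)$ are non-decreasing. We write $\Pi_i=P_i-Q_i$.
\end{definition}

One should think of $P_i$ as what has been read, of $Q_i$ as what has been forgotten, and of $\Pi_i$ as the memory. For $i\le j$ we have $\Pi_jQ_i=0$, and so
\begin{equation}\label{eq:prod}
\Pi_j\Pi_i=\Pi_jP_i=(I-Q_j)P_i .
\end{equation}
Hence $\Pi_k\Pi_j\Pi_i=\Pi_k\Pi_i$ for $i\le j\le k$. Also, $\Pi_js=s-Q_js$ whenever $s$ is in the range of $\Pi_i$ and $i\le j$.

Let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values, padded with zeros. For $d\ge0$ and $i\le j$, define the loss
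$$\Lambda_d(i,j)=-\sum_{r=1}^d\log\sigma_r(\Pi_j\Pi_i)^2\in[0,\infty].$$
It is small when $d$ directions stay in memory from time $i$ to time $j$. The product of the top $d$ singular values is submultiplicative, so
\begin{equation}\label{eq:super}
\Lambda_d(i,k)\ge\Lambda_d(i,j)+\Lambda_d(j,k)\qquad(i\le j\le k).
\end{equation}
In particular, enlarging an interval cannot decrease its loss.

A lower-triangular $L$ with rows $\ell_t$ defines a chain in $\R^n$; this is the usual state space of a time-varying system~\cite{DV}. Let $P_t$ project onto the coordinates $0,\ldots,t$, and let $\Pi_t$ project onto the span of $\{P_t\ell_i:i\ge t\}$. The range of $Q_t=P_t-\Pi_t$ consists of the vectors supported on $0,\ldots,t$ that are orthogonal to $\ell_i$ for all $i\ge t$, so it grows with $t$. We have $\rank\Pi_t=\rank L^{[t]}$ and $\Pi_t\ell_t=\ell_t$.

If $L$ is invertible and $\Sigma=LL^T$, then $\Sigma^{[t]}$ equals $L^{[t]}$ times an invertible matrix, namely the transpose of a leading principal submatrix of $L$. Thus
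\begin{equation}\label{eq:chol}
\rank\Sigma^{[t]}=\rank L^{[t]} .
\end{equation}

\subsection*{The defect}

From here until the end of Section~\ref{sec:large}, fix an invertible lower-triangular $L$ with $\cost(L)\le\beta$. Let $R=L^{-1}A$ and $\Sigma=LL^T$. After scaling $L$, we may assume that
$$\|L\|_F^2=\|R\|_F^2=nF,\qquad\text{where}\qquad F=\tfrac1n\|L\|_F\|R\|_F\le\err(L).$$
We bound $F$ from below. Let $U$ be the $n\times n$ matrix
$$U_{i,j}=\frac{1}{\pi(i-j+1/2)} .$$
Hilbert matrices of this kind are the classical witnesses for the logarithmic growth of triangular truncation~\cite{KP}. We keep track of the slack in that argument.

\begin{lemma}[small error, small defect]\label{lem:defect}
The matrix $\Delta=L-UR^T$ satisfies
$$\|\Delta\|_F^2\le 2n\Big(F-\frac{\log n}{\pi}-\frac1{2\pi}\Big).$$
\end{lemma}

\begin{proof}
The numbers $\frac1{\pi(k+1/2)}$, $k\in\Z$, are the Fourier coefficients of the unimodular function $ie^{-i\theta/2}$ on $(0,2\pi)$. So $U$ has operator norm at most one, and
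$$\|\Delta\|_F^2\le 2nF-2\tr(UR^TL^T)=2nF-2\tr(UA^T).$$
Since $\sum_{k<n}\frac1{k+1/2}\ge2+\log\frac{2n}{3}\ge\log n+\frac32$, we get
\[
\pi\tr(UA^T)=\sum_{k<n}\frac{n-k}{k+1/2}\ge n\sum_{k<n}\frac1{k+1/2}-n\ge n\Big(\log n+\frac12\Big).\qedhere
\]
\end{proof}

The lemma implies the first inequality in~\eqref{eq:gamma}.

\section{Small buffers}\label{sec:small}

In this section we prove the lower bound in Theorem~\ref{thm:small}. We arrange the times in a tree. Inside a node of level $d$, some $d$ directions stay in memory, but no $d+1$ directions survive a whole child. We show that a node with many children is expensive, and that the costs of different levels add up.

\subsection*{One level}

\begin{lemma}[few children]\label{lem:level}
Let $(Q_i,P_i)_{i=1}^N$ be a chain, and let $d\ge0$ and $V\ge1$. Suppose that vectors $\ell_1,\ldots,\ell_N$ and $r_1,\ldots,r_N$ satisfy the following.
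\begin{enumerate}
\item[(a)] $\Pi_i\ell_i=\ell_i$ for all $i$, $P_ir_j=0$ for $i<j$, and $\ip{\ell_i}{r_j}=1$ for $i>j$.
\item[(b)] $\|\ell_i-\ell_j\|^2\le V$ and $\|r_i-r_j\|^2\le V$ for all $i,j$.
\item[(c)] $\Lambda_d(1,N)\le1$, and $\Lambda_{d+1}(i,i+1)>1$ for all $i<N$.
\end{enumerate}
Then $N\le CV^4$. Moreover, $N\le CV^2$ in each of the following two cases:
\begin{enumerate}
\item[(i)] $d=0$ and $\|\ell_i\|^2\le V$ for all $i$;
\item[(ii)] $\rank\Pi_i\le d$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N$ is large. A window is an interval $[a,b]\subseteq[1,N]$ with integer endpoints, where $b=a+k+2$ and $k\ge1$. Given a window, put
$$J=\{a+2,\ldots,b-1\},\qquad v=r_{a+1}-r_b,\qquad x_i=\|\Pi_iv\| .$$
Then $|J|=k$, $P_av=0$, $\|v\|^2\le V$, and $\ip{\ell_i}{v}=1$ for all $i\in J$.

We first show that if $\Lambda_d(a,b)\le\rho\le\frac1{10}$, then
\begin{equation}\label{eq:window}
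\min_{i\in J}x_i\le12\sqrt V\big(\sqrt\rho+1/\sqrt k\big).
\end{equation}
Let $s_1,\ldots,s_d$ be the top right singular vectors of $\Pi_b\Pi_a$, and let $S$ be their span. Their singular values are non-zero, so $S$ lies in the range of $\Pi_a$. For $a\le i\le b$,
\begin{equation}\label{eq:slow}
\sum_{r\le d}\|Q_is_r\|^2\le\sum_{r\le d}\|Q_bs_r\|^2=\sum_{r\le d}\big(1-\sigma_r(\Pi_b\Pi_a)^2\big)\le\rho .
\end{equation}
The vector $v$ is orthogonal to $S$. So every unit vector $s\in S$ satisfies
\begin{equation}\label{eq:leak}
|\ip{\Pi_iv}{s}|=|\ip{v}{s-Q_is}|=|\ip{v}{Q_is}|\le\sqrt{\rho V}.
\end{equation}

Let $a\le i<b$ and $B=\Pi_{i+1}\Pi_i$. We claim that $B$ contracts the orthogonal complement of $S$. Since $\Lambda_{d+1}(i,i+1)>1$ and $\Lambda_d(i,i+1)\le\frac1{10}$, we have $\sigma_{d+1}(B)^2\le e^{-0.9}$. For a unit vector $w\perp S$, Ky Fan's maximum principle gives
$$\sum_{r\le d}\|Bs_r\|^2+\|Bw\|^2\le\sum_{r\le d+1}\sigma_r(B)^2\le d+e^{-0.9}.$$
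We have $Bs_r=\Pi_{i+1}s_r$, so $\sum_r\|Bs_r\|^2\ge d-\rho$ by~\eqref{eq:slow}. Hence $\|Bw\|^2\le e^{-0.9}+0.1<(3/4)^2$.

By~\eqref{eq:prod},
$$\Pi_{i+1}v=B\Pi_iv+\Pi_{i+1}(P_{i+1}-P_i)v .$$
Split $\Pi_iv$ into its component in $S$, which is bounded by~\eqref{eq:leak}, and the rest. This gives
$$x_{i+1}\le\tfrac34x_i+\sqrt{\rho V}+\|(P_{i+1}-P_i)v\| .$$
Now sum over $a\le i<b$, using $x_a=0$ and $\sum_i\|(P_{i+1}-P_i)v\|^2\le V$:
$$\tfrac14\sum_{i=a+1}^bx_i\le(k+2)\sqrt{\rho V}+\sqrt{(k+2)V}.$$
Since $k+2\le3k$, we obtain~\eqref{eq:window}.

In case (ii) a better bound holds. By~\eqref{eq:slow}, $\|\Pi_is\|^2\ge\frac12\|s\|^2$ for $s\in S$. So $\Pi_i$ maps $S$ onto the whole range of $\Pi_i$, and~\eqref{eq:leak} gives
\begin{equation}\label{eq:window2}
x_i\le\sqrt{2\rho V}\qquad(i\in J).
\end{equation}

It remains to choose the window. In case (i), take $[1,N]$ and $\rho=0$. For the minimizer $i$ in~\eqref{eq:window} we get $1=\ip{\ell_i}{\Pi_iv}\le12V/\sqrt{N-3}$, as needed.

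Otherwise, take $k=1$ in case (ii) and $k=\lfloor\sqrt N\rfloor$ in general. Place $K=\lfloor(N-1)/(k+2)\rfloor$ windows end to end, and let $\rho=2/K$, which is at most $\frac1{10}$. By~\eqref{eq:super}, the losses $\Lambda_d(a,b)$ of these windows sum to at most one. The quantities $\|(Q_b-Q_a)\ell_1\|^2$ sum to at most
$$\|Q_N\ell_1\|^2=\|Q_N(\ell_1-\ell_N)\|^2\le V .$$
So some window has both $\Lambda_d(a,b)\le\rho$ and $\|(Q_b-Q_a)\ell_1\|^2\le\rho V$. In this window, $v$ is orthogonal to $\ell_1$ and to $Q_a\ell_1$. Hence, for $i\in J$,
\begin{align*}
1=\ip{\ell_i}{v}&=\ip{\ell_i-\ell_1}{\Pi_iv}+\ip{\ell_1-Q_i\ell_1}{v}\\
&=\ip{\ell_i-\ell_1}{\Pi_iv}-\ip{(Q_i-Q_a)\ell_1}{v}\le\sqrt V\,x_i+V\sqrt\rho .
\end{align*}
With~\eqref{eq:window} this gives $1\le CVN^{-1/4}$. In case (ii), with~\eqref{eq:window2}, it gives $1\le CVN^{-1/2}$.
\end{proof}

\subsection*{The tree}

We return to the chain of $L$. Let $\ell_t$ be row $t$ of $L$, let $r_t$ be column $t$ of $R$, and let $p_t=(\ell_t,r_t)\in\R^{2n}$. The average of $\|p_t\|^2$ is $2F$, so the set $\mathcal T=\{t:\|p_t\|^2\le4F\}$ has at least $n/2$ elements.

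The root of the tree is $\mathcal T$, and its level is $0$. For $0\le d\le\beta$, a node of level $d$ is split greedily, from left to right, into children of level $d+1$. A child starts at the first unused element $a$ of the node, and takes each subsequent element $b$ as long as $\Lambda_{d+1}(a,b)\le1$. The tree has three properties.
\begin{enumerate}
\item A node of level $d$ with endpoints $a<b$ has $\Lambda_d(a,b)\le1$.
\item If two consecutive children of a node of level $d$ start at $a$ and $a'$, then $\Lambda_{d+1}(a,a')>1$.
\item Nodes of level $\beta+1$ are singletons. Indeed, $\rank\Pi_t\le\beta$ by Lemma~\ref{lem:rank}, so $\Lambda_{\beta+1}$ is always infinite.
\end{enumerate}

For a node $u$ other than the root, let $W(u)$ be the maximum of the variance $\mathbb E\|p_t-\mathbb Ep_t\|^2$ over all distributions of $t$ on $u$. For the root, let $W=4F$. Let $\kappa_0=\kappa_\beta=2$, and let $\kappa_d=4$ for $0<d<\beta$.

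\begin{claim}\label{clm:tree}
Let $u$ be a node of level $d\le\beta$, and list its children as $u_1,u_2,\ldots$ in non-increasing order of $W$. Then for every $j$,
$$j^{1/\kappa_d}\le C\big(1+W(u)-W(u_j)\big).$$
\end{claim}

\begin{proof}
Let $D=W(u)-W(u_j)$. For $i\le j$, take a distribution on $u_i$ that attains $W(u_i)$, and let $\bar p_i$ be the mean of $p_t$ under it. Let $o=0$ if $u$ is the root, and let $o$ be the average of $\bar p_1,\ldots,\bar p_j$ otherwise. Under the uniform mixture of the $j$ distributions,
$$W(u)\ge\mathbb E\|p_t-o\|^2=\frac1j\sum_{i\le j}\big(W(u_i)+\|\bar p_i-o\|^2\big).$$
So $D\ge0$, and at least $j/2$ of these children have $\|\bar p_i-o\|^2\le2D$. Keep every second one of them in the order of time. We are left with $N\ge j/4$ children, no two of which are consecutive. We may assume that $N\ge2$.

Let $a_i\le b_i$ be the endpoints of the $i$-th remaining child in the order of time. Apply Lemma~\ref{lem:level} with $V=1+8D$ to the chain $(Q_{a_i},P_{b_i})_{i=1}^N$, using as vectors the two halves of the corresponding means.

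Condition (a) holds because $LR=A$, because $R$ is lower-triangular, and because $\ell_t$ is in the range of $P_{b_i}-Q_{a_i}$ for $a_i\le t\le b_i$. Condition (b) holds by the choice of $V$. For (c), equation~\eqref{eq:prod} shows that for $i<i'$,
$$(P_{b_{i'}}-Q_{a_{i'}})(P_{b_i}-Q_{a_i})=(I-Q_{a_{i'}})P_{b_i}=\Pi_{a_{i'}}\Pi_{b_i}.$$
So the losses in (c) are $\Lambda_d(b_1,a_N)$ and $\Lambda_{d+1}(b_i,a_{i+1})$. The former is at most one by property (1). The latter exceeds one by property (2), since a whole child lies between $b_i$ and $a_{i+1}$.

If $d=0$ then case (i) applies, because $o=0$. If $d=\beta$ then case (ii) applies, by property (3). Thus $N\le CV^{\kappa_d}$ for every $d$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small}]
Each $t\in\mathcal T$ is determined by its address $(j_0,\ldots,j_\beta)$, where $j_d$ is the position, in the order of Claim~\ref{clm:tree}, of the child taken at level $d$. Summing the claim along the path to $t$ gives
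$$\sum_{d=0}^\beta j_d^{1/\kappa_d}\le X,\qquad\text{where}\qquad X=C(\beta+1+4F).$$
For $\lambda>0$, comparison with an integral gives $\sum_{j\ge1}e^{-\lambda j^{1/\kappa}}\le\kappa!\,\lambda^{-\kappa}$. Since $\sum_d\kappa_d=4\beta$, the number of addresses is at most
$$e^{\lambda X}\prod_{d=0}^\beta\kappa_d!\,\lambda^{-\kappa_d}\le24^\beta e^{\lambda X}\lambda^{-4\beta}.$$
Taking $\lambda=\beta/X$, we get $n/2\le(24e)^\beta(X/\beta)^{4\beta}$. Therefore $\beta n^{1/(4\beta)}\le C(\beta+F)$. Finally, $\beta\le\log n\le\pi F$ by Lemma~\ref{lem:defect}.
\end{proof}

\section{Large buffers}\label{sec:large}

In this section we prove the lower bound in Theorem~\ref{thm:large}. The starting point is the identity
\begin{equation}\label{eq:key}
UA^T=UR^TL^T=\Sigma-\Delta L^T .
\end{equation}
The matrix $UA^T$ does not depend on $L$, and the blocks $\Sigma^{[t]}$ have rank at most $\beta$. So $\Delta$ must be visible at every cut $t$. We measure this with test vectors of all scales on the two sides of the cut, and then average over the cut.

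Singular values of Hankel matrices are a standard obstruction to time-invariant approximation; see~\cite{Song} for a recent example, and~\cite{BT} for the decay rates of Hilbert-type matrices. Multiscale tests were used in~\cite{LMW} for a different factorization norm, without a space constraint. Here the averaging over cuts is what lets us handle matrices that are not Toeplitz.

\subsection*{Test vectors}

Fix $0<h\le1$, and let
$$\tau(u)=\max\{0,1-|u|\}^2,\qquad\Phi(u)=h\cos(\pi u/h)\,\tau(u).$$
Then $|\Phi|\le h$, and $\Phi$ is $6$-Lipschitz. For $a\in\R$, let $\phi_a(x)=\Phi(\log x-a)$ for $x>0$, and $\phi_a(x)=0$ for $x\le0$. This function is supported on $[e^{a-1},e^{a+1}]$. For a real $t$, define two vectors indexed by $i\in\Z$:
\begin{align*}
\psi^-_{t,a}(i)&=\phi_a(t-i)-\phi_a(t-i-1),\\
\psi^+_{t,a}(i)&=\phi_a(i+1-t)-\phi_a(i-t).
\end{align*}
The first is supported on $i\le\lfloor t\rfloor$, and the second on $i\ge\lfloor t\rfloor$. Call $(t,a)$ admissible if $n/4\le t\le3n/4$ and $a\le\log(n/4)-1$. In that case both vectors are supported on $\{0,\ldots,n-1\}$. We write $\hat g(\xi)=\int g(u)e^{-i\xi u}\,du$.

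The first lemma is an instance of Calder\'on's identity for the continuous wavelet transform.

\begin{lemma}[the tests overlap little]\label{lem:bessel}
For every $w\in\R^n$, extended by zeros, and for either sign,
$$\int_\R\int_\R\ip{w}{\psi^\pm_{t,a}}^2\,dt\,da\le Ch\|w\|^2 .$$
\end{lemma}

\begin{proof}
View $w$ as the step function $w(x)=w_{\lfloor x\rfloor}$. Then
$$\ip{w}{\psi^\pm_{t,a}}=\int w(x)\,\phi_a'(\pm(x-t))\,dx .$$
The Fourier transform of $\phi_a'$ at $\theta$ is $\widehat{\phi_0'}(e^a\theta)$. By Plancherel's theorem in $t$, the double integral equals $\|w\|^2$ times
$$\int_0^\infty|\widehat{\phi_0'}(\omega)|^2\,\frac{d\omega}{\omega}=\int_0^\infty|\widehat{\phi_0}(\omega)|\,|\widehat{\phi_0'}(\omega)|\,d\omega\le\pi\|\phi_0\|_2\|\phi_0'\|_2\le Ch .\qedhere$$
\end{proof}

\begin{lemma}[the tests see large rank]\label{lem:gram}
There is an absolute constant $C_0$ for which the following holds. Let $a_0\ge\pi^2/h+C_0$ and $a_j=a_0+jh$, and suppose that $(t,a_j)$ is admissible for $0\le j<N$. Let $\Psi^\pm$ be the $n\times N$ matrix with columns $\psi^\pm_{t,a_j}$, and let $M=(\Psi^+)^TUA^T\Psi^-$. Then for all $w\in\R^N$,
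$$w^TMw\ge c\,e^{-\pi^2/h}\|w\|^2 .$$
\end{lemma}

\begin{proof}
By telescoping, coordinate $m$ of $A^T\psi^-_{t,a}$ is $\phi_a(t-m)$. Summation by parts then gives
$$\pi M_{j,k}=\sum_{p\in\Z-t}\ \sum_{q\in\Z+t}\frac{\phi_{a_j}(p)\,\phi_{a_k}(q)}{(p+q)^2-1/4}.$$
We compare $\pi M$ with the matrix
$$M^\circ_{j,k}=\int_0^\infty\!\!\int_0^\infty\frac{\phi_{a_j}(p)\,\phi_{a_k}(q)}{(p+q)^2}\,dp\,dq .$$

Assign to each term of the sum the unit square with lower left corner $(p,q)$. Let $J_j=[e^{a_j-2},e^{a_j+2}]$. For large $C_0$, every square that contributes to the sum or to the integral lies in $J_j\times J_k$. The functions $\phi_{a_j}$ are bounded by $h$ and are $Ce^{-a_0}$-Lipschitz, and $p+q\ge e^{a_0-2}$ on $J_j\times J_k$. Hence
$$|\pi M_{j,k}-M^\circ_{j,k}|\le Che^{-a_0}\int_{J_j}\int_{J_k}\frac{dq\,dp}{(p+q)^2}.$$
Every $q$ lies in at most $5/h$ of the intervals $J_k$, and $\int_{J_j}\int_0^\infty(p+q)^{-2}\,dq\,dp=4$. So all absolute row and column sums of $\pi M-M^\circ$ are at most $Ce^{-a_0}$. Its operator norm is therefore at most $Ce^{-C_0}e^{-\pi^2/h}$, and it suffices to prove the lower bound for $M^\circ$.

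Let $G(u)=\sum_jw_j\Phi(u-a_j)$, and substitute $p=e^u$ and $q=e^v$. The Fourier transform of $1/(4\cosh^2(u/2))$ is $\pi\xi/\sinh(\pi\xi)$, so
\begin{align*}
w^TM^\circ w&=\iint\frac{G(u)G(v)}{4\cosh^2((u-v)/2)}\,du\,dv\\
&=\frac1{2\pi}\int\Big|\sum_jw_je^{-ijh\xi}\Big|^2\,|\hat\Phi(\xi)|^2\,\frac{\pi\xi}{\sinh(\pi\xi)}\,d\xi .
\end{align*}
Restrict the integral to $|\xi|\le\nu$, where $\nu=\pi/h$. By Parseval's identity,
$$w^TM^\circ w\ge\|w\|^2\,\min_{|\xi|\le\nu}\ \frac1h\,|\hat\Phi(\xi)|^2\,\frac{\pi\xi}{\sinh(\pi\xi)} .$$

Fix such a $\xi$, and let $\eta=\nu-|\xi|$. Since $\hat\tau(\omega)=4(\omega-\sin\omega)/\omega^3\ge c(1+|\omega|)^{-2}$ for all $\omega$,
$$\hat\Phi(\xi)=\frac h2\big(\hat\tau(\xi-\nu)+\hat\tau(\xi+\nu)\big)\ge ch(1+\eta)^{-2}.$$
In addition, $\pi\xi/\sinh(\pi\xi)\ge(1+|\xi|)e^{-\pi|\xi|}$ and $(1+|\xi|)(1+\eta)\ge\nu$. The expression being minimized is thus at least
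\[
c\,h\nu\,(1+\eta)^{-5}e^{\pi\eta}\,e^{-\pi\nu}\ge c\,e^{-\pi^2/h}.\qedhere
\]
\end{proof}

\subsection*{Averaging over cuts}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:large}]
Let $\mu=F-\frac{\log n}{\pi}$. Lemma~\ref{lem:defect} gives $\mu\ge\frac1{2\pi}$. This suffices when $n$ is bounded or $\beta>\log n\log\log n$, and there is nothing to prove when $\mu>\log n$. So assume that $n$ is large, that $\beta\le\log n\log\log n$, and that $\mu\le\log n$. In particular, $F\le2\log n$. Set
$$\frac1h=\frac{\beta}{\log n}+1,\qquad a_*=\frac{\pi^2}{h}+C_0,\qquad N=\Big\lfloor\frac{\log(n/4)-1-a_*}{h}\Big\rfloor .$$
Then
$$N\ge\beta+\log n-O((\log\log n)^2)\ge\beta+\tfrac12\log n .$$

Fix $t\in[n/4,3n/4]$ and $a_0\in[a_*,a_*+h)$, and let $\Psi^\pm$ and $M$ be as in Lemma~\ref{lem:gram}. The matrix $(\Psi^+)^T\Sigma\Psi^-$ involves only the entries of $\Sigma^{[\lfloor t\rfloor]}$. By Lemma~\ref{lem:rank} and~\eqref{eq:chol}, its rank is at most $\beta$. Let $Z$ be a matrix whose columns are $N-\beta$ orthonormal vectors in its kernel. By Lemma~\ref{lem:gram} and~\eqref{eq:key},
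\begin{align*}
c\,e^{-\pi^2/h}\log n\le\tr(Z^TMZ)&=-\tr\big(Z^T(\Psi^+)^T\Delta L^T\Psi^-Z\big)\\
&\le\|\Delta^T\Psi^+\|_F\,\|L^T\Psi^-\|_F .
\end{align*}

Integrate this inequality over $(t,a_0)$, a region of area $nh/2$. As $a_0$ varies, the scales $a_0,\ldots,a_{N-1}$ run over disjoint intervals. So we may use Cauchy--Schwarz and then apply Lemma~\ref{lem:bessel} to each column of $\Delta$ and of $L$:
$$c\,nh\,e^{-\pi^2/h}\log n\le Ch\,\|\Delta\|_F\|L\|_F\le Ch\,n\sqrt{\mu F}.$$
The last step is Lemma~\ref{lem:defect}. Since $F\le2\log n$, we conclude that
\[
\mu\ge c\,e^{-2\pi^2/h}\log n=c\,e^{-2\pi^2}\,e^{-2\pi^2\beta/\log n}\log n .\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection*{Preliminaries}

For a power series $g=\sum_kg_kx^k$, let $T[g]$ be the $n\times n$ lower-triangular Toeplitz matrix with entries $g_{i-j}$, and let $\|g\|_n^2=\sum_{k<n}|g_k|^2$. Write $s=1-x$. If $g_0\ne0$ and $\tilde g=1/(sg)$, then $T[g]^{-1}A=T[\tilde g]$, so
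$$\err(T[g])=\|g\|_n\,\|\tilde g\|_n .$$
For $f=1/\sqrt s$ we have $\tilde f=f$ and $T[f]=T_{1/2}$. Wallis' inequality $f_k^2\le1/(\pi k)$ gives $\|f\|_n^2\le1+(1+\log n)/\pi$, which completes~\eqref{eq:gamma}.

As in~\cite{DMPST}, we use sums of geometric series:
\begin{equation}\label{eq:sum}
g=\sum_k\frac{w_k}{s+\lambda_k},\qquad w_k,\lambda_k>0 .
\end{equation}
Each term is computed with one buffer, so $\cost(T[g])$ is at most the number of terms. For $|x|<1$ we have $\operatorname{Re}s>0$, and all terms lie in one closed quadrant. So $|g|$ is at least the absolute value of each term, and $\tilde g$ is analytic in the unit disc.

Let $\Gamma$ be the circle $x=e^{-1/n+i\theta}$, $|\theta|\le\pi$. On $\Gamma$ we have $\frac1{2n}\le|s|\le2$ and $|s|=\Theta(\frac1n+|\theta|)$. By Parseval's identity, every $H$ that is analytic in the unit disc satisfies
\begin{equation}\label{eq:pars}
\|H\|_n^2\le\frac{e^2}{2\pi}\int_{-\pi}^{\pi}|H(e^{-1/n+i\theta})|^2\,d\theta .
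\end{equation}

The next lemma is the classical trapezoidal rule for the square root (see~\cite{TW}). The construction of~\cite{DMPST} relies on an approximation with small absolute error. We need small relative error.

\begin{lemma}\label{lem:trap}
Let $0<h\le1$ and $0<\alpha\le\alpha'$. There is a sum $g$ of the form~\eqref{eq:sum}, with at most $\frac1h\log\frac{\alpha'}{\alpha}+\frac{4\pi^2}{h^2}+1$ terms, such that
$$|\sqrt s\,g-1|\le7e^{-\pi^2/h}$$
whenever $\operatorname{Re}s>0$ and $\alpha\le|s|\le\alpha'$.
\end{lemma}

\begin{proof}
For $k\in\Z$, let $\lambda_k=e^{kh}$ and $w_k=\frac h\pi e^{kh/2}$. The Fourier transform of $1/(2\pi\cosh(u/2))$ is $1/\cosh(\pi\xi)$. By Poisson summation,
$$\sum_{k\in\Z}\frac{\sqrt s\,w_k}{s+\lambda_k}=\sum_{k\in\Z}\frac{h}{2\pi\cosh((kh-\log s)/2)}=\sum_{m\in\Z}\frac{s^{-2\pi im/h}}{\cosh(2\pi^2m/h)} .$$
Since $|\arg s|<\pi/2$, the $m$-th term on the right has absolute value at most $2e^{-\pi^2|m|/h}$. So the sum is within $5e^{-\pi^2/h}$ of one.

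Since $|s+\lambda_k|\ge\max\{|s|,\lambda_k\}$, the $k$-th term on the left has absolute value at most $\frac h\pi e^{-|kh-\log|s||/2}$. Keep only those $k$ for which $kh$ is within $2\pi^2/h$ of the interval $[\log\alpha,\log\alpha']$. The discarded terms contribute at most $\frac{2h}{\pi(1-e^{-h/2})}e^{-\pi^2/h}\le2e^{-\pi^2/h}$.
\end{proof}

\subsection*{Toeplitz matrices}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:small}]
Let $q=n^{1/\beta}\ge e$. In~\eqref{eq:sum}, take $\lambda_k=q^{1/2-k}$ and $w_k=\sqrt{\lambda_k}$ for $1\le k\le\beta$. Summing geometric series,
$$\|g\|_n^2\le\sum_{j,k}\frac{\sqrt{\lambda_j\lambda_k}}{(1+\lambda_j)(1+\lambda_k)-1}\le\sum_{j,k}q^{-|j-k|/2}\le C\beta .$$
On $\Gamma$, let $\omega=\frac1n+|\theta|\in[q^{-\beta},5]$. For every $k$,
$$|\tilde g|^2\le\frac{|s+\lambda_k|^2}{\lambda_k|s|^2}\le C\Big(\frac1{\lambda_k}+\frac{\lambda_k}{\omega^2}\Big).$$
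Use the $k$-th bound for $\omega\in[q^{-k},q^{1-k}]$, and the first bound for $\omega\in[1,5]$. Each of these $\beta+1$ intervals contributes at most $C\sqrt q$ to the integral in~\eqref{eq:pars}. So $\|\tilde g\|_n^2\le C\beta\sqrt q$, and $\err(T[g])\le C\beta q^{1/4}$.
\end{proof}

For large buffers, the point is that a relative error $\delta$ in $g$ costs only $\delta^2$, because its first-order effects on $g$ and $\tilde g$ cancel.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:large}]
We may assume that $n$ is large. For $\beta<2\log n$, Theorem~\ref{thm:small} with $\lfloor\log n\rfloor$ buffers gives error $O(\log n)$, which suffices. Since $E(n,\beta)$ is non-increasing in $\beta$, we may also assume that $\beta\le\log n\log\log n$.

Apply Lemma~\ref{lem:trap} with $\alpha=\frac1{2n}$, $\alpha'=2$ and $\frac1h=\frac\beta{\log n}-1$. The number of terms is at most $\beta-\log n+O((\log\log n)^2)\le\beta$. Write $g=f\cdot(1+\eta)$. On $\Gamma$ we have $|\eta|\le\delta$, where $\delta=7e^{-\pi^2/h}\le\frac12$. Since $\tilde g=f/(1+\eta)$,
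$$g-f=f\eta,\qquad\tilde g-f=-\frac{f\eta}{1+\eta},\qquad g+\tilde g-2f=\frac{f\eta^2}{1+\eta}.$$
The integral of $|f|^2$ over $\Gamma$ is $O(\log n)$. By~\eqref{eq:pars}, the first two functions have norm $O(\delta\sqrt{\log n})$, and the third has norm $O(\delta^2\sqrt{\log n})$. Therefore
\begin{align*}
2\,\err(T[g])&\le\|g\|_n^2+\|\tilde g\|_n^2\\
&\le2\|f\|_n^2+2\|f\|_n\|g+\tilde g-2f\|_n+\|g-f\|_n^2+\|\tilde g-f\|_n^2\\
&\le2\|f\|_n^2+C\delta^2\log n .
\end{align*}
In other words,
\begin{equation}\label{eq:upper}
\err(T[g])\le\err(T_{1/2})+Ce^{-2\pi^2\beta/\log n}\log n .
\end{equation}
The theorem follows from~\eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:add}]
We may assume that $n$ is large. Let $\beta_0=\frac{\log n}{2\pi^2}\log\frac{\log n}{\mu}$. For $\beta=\lceil\beta_0+C\log n\rceil$ with $C$ large enough, the last term in~\eqref{eq:upper} is at most $\mu/3$. By~\eqref{eq:gamma}, the error is then at most $\gamma_2(A)+\frac43+\frac\mu3\le\gamma_2(A)+\mu$.

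Conversely, suppose that $E(n,\beta)\le\gamma_2(A)+\mu$, and let $\beta'=\beta+\lceil\log n\rceil$. Theorem~\ref{thm:large} and~\eqref{eq:gamma} give $ce^{-2\pi^2\beta'/\log n}\log n\le2\mu$. Hence $\beta\ge\beta_0-O(\log n)$.
\end{proof}

\subsection*{The optimal factorization}

Optimal factorizations are known to be given by a weighted matrix square root; see e.g.~\cite{DMRST}. We keep the weights away from zero, and use the fact that the matrix under the root has a tridiagonal inverse.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Consider probability vectors $p,q\in\R^n$ with all entries at least $\varepsilon/n$, and let $D_p,D_q$ be the corresponding diagonal matrices. Put
$$B=D_p^{1/2}AD_qA^TD_p^{1/2},\qquad\varphi(p,q)=\tr B^{1/2},\qquad\Sigma=D_p^{-1/2}B^{1/2}D_p^{-1/2}.$$
The number $\varphi$ is the nuclear norm of $D_p^{1/2}AD_q^{1/2}$. So $\varphi\le\|D_p^{1/2}L\|_F\|RD_q^{1/2}\|_F$ for every factorization $A=LR$, and hence $\varphi\le\gamma_2(A)$. From $d\varphi=\frac12\tr(B^{-1/2}\,dB)$ we get
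$$\frac{\partial\varphi}{\partial p_i}=\frac12\Sigma_{i,i},\qquad\frac{\partial\varphi}{\partial q_j}=\frac12(A^T\Sigma^{-1}A)_{j,j}.$$
In addition, $\sum_ip_i\Sigma_{i,i}=\sum_jq_j(A^T\Sigma^{-1}A)_{j,j}=\varphi$.

Let $(p,q)$ maximize $\varphi$. Moving $p$ towards $(1-\varepsilon)e_i+\frac\varepsilon n\mathbf 1$ cannot increase $\varphi$, and likewise for $q$. Hence, for all $i$ and $j$,
$$(1-\varepsilon)\Sigma_{i,i}\le\gamma_2(A),\qquad(1-\varepsilon)(A^T\Sigma^{-1}A)_{j,j}\le\gamma_2(A).$$

The matrix $A^{-1}$ is bidiagonal, so $B^{-1}$ is tridiagonal. Since $\|A\|\le n$ and $\|A^{-1}\|\le2$, the condition number of $B$ is at most $4n^4/\varepsilon^2$. Apply Lemma~\ref{lem:trap} on the spectrum of $B^{-1}$, with $h=\min\{1,\pi^2/\log(7/\varepsilon)\}$. We obtain a matrix
$$\Sigma'=D_p^{-1/2}\sum_kw_k(B^{-1}+\lambda_kI)^{-1}D_p^{-1/2}$$
with $\beta=O(\log(n/\varepsilon)\log(1/\varepsilon))$ terms and $(1-\varepsilon)\Sigma\preceq\Sigma'\preceq(1+\varepsilon)\Sigma$.

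If $J$ is tridiagonal and positive definite, then $(J^{-1})^{[t]}$ has rank at most one. Indeed, for $j\le t$, the vector $x=J^{-1}e_j$ satisfies $(Jx)_i=0$ for all $i>t$. These equations determine $x_{t+1},\ldots,x_{n-1}$ linearly from $x_t$, in a way that does not depend on $j$. So $\rank(\Sigma')^{[t]}\le\beta$ for all $t$.

Let $L$ be the Cholesky factor of $\Sigma'$. By~\eqref{eq:chol} and Lemma~\ref{lem:rank}, $\cost(L)\le\beta$. Its error satisfies
$$\err(L)^2=\max_i\Sigma'_{i,i}\cdot\max_j\big(A^T(\Sigma')^{-1}A\big)_{j,j}\le\frac{1+\varepsilon}{(1-\varepsilon)^3}\,\gamma_2(A)^2 .$$
Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof.
\end{proof}

\section{Basic properties}\label{sec:basic}

\subsection{Space is rank}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
For the lower bound we follow~\cite{AY}. Suppose that an algorithm has buffer size $\beta<\rank L^{[t]}$. Choose a space of dimension $\beta+1$ of inputs that vanish after time $t$, on which $L^{[t]}$ is injective. The state at time $t$ is a continuous map from the unit sphere of this space to $\R^\beta$. By the Borsuk--Ulam theorem, it takes the same value at some pair $y,-y$. These two inputs produce the same outputs from time $t$ on. So $L^{[t]}y=-L^{[t]}y$, a contradiction.

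For the upper bound, use the chain of $L$, and store the coordinates of $\Pi_ty$ in a basis of the range of $\Pi_t$. By~\eqref{eq:prod}, the state can be updated as $\Pi_ty=\Pi_t(\Pi_{t-1}y)+y_t\Pi_te_t$, with $\Pi_{-1}=0$. The output is $(Ly)_t=\ip{\ell_t}{\Pi_ty}$.
\end{proof}

\subsection{Rectangular factors do not help}

\begin{proof}[Proof of Lemma~\ref{lem:rect}]
Rows $0,\ldots,t$ of $L$ are supported on the coordinates read by time $t$. Let $K$ be the submatrix of $L$ formed by these coordinates and the rows $i\ge t$. The Borsuk--Ulam argument above shows that $\rank K\le\beta$.

Let $\Sigma=LL^T$, which is positive definite because $A$ is invertible. The columns of $\Sigma^{[t]}$ are linear combinations of the columns of $K$, so $\rank\Sigma^{[t]}\le\beta$. Let $L'$ be the Cholesky factor of $\Sigma$. It has the same row norms as $L$, and $\cost(L')\le\beta$ by~\eqref{eq:chol} and Lemma~\ref{lem:rank}. Finally, $(L')^{-1}A=((L')^{-1}L)R$, and $(L')^{-1}L$ has orthonormal rows.
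\end{proof}

\begin{thebibliography}{DMPST24}

\bibitem[AP25]{AP}
J.~D. Andersson and R.~Pagh.
Streaming private continual counting via binning.
In \emph{SaTML}, 2025. arXiv:2412.07093.

\bibitem[AY25]{AY}
J.~D. Andersson and A.~Yehudayoff.
On the space complexity of online convolution.
arXiv:2505.00181, 2025.

\bibitem[BT17]{BT}
B.~Beckermann and A.~Townsend.
On the singular values of matrices with displacement structure.
\emph{SIAM J. Matrix Anal. Appl.}, 38, 2017.

\bibitem[CSS11]{CSS}
T.-H.~H. Chan, E.~Shi, and D.~Song.
Private and continual release of statistics.
\emph{ACM Trans. Inf. Syst. Secur.}, 14(3), 2011.

\bibitem[DMRST22]{DMRST}
S.~Denisov, H.~B. McMahan, K.~Rush, A.~Smith, and A.~Thakurta.
Improved differential privacy for SGD via optimal private linear operators on adaptive streams.
In \emph{NeurIPS}, 2022.

\bibitem[DV98]{DV}
P.~Dewilde and A.-J. van~der Veen.
\emph{Time-Varying Systems and Computations}.
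Kluwer, 1998.

\bibitem[DMPST24]{DMPST}
K.~Dvijotham, H.~B. McMahan, K.~Pillutla, T.~Steinke, and A.~Thakurta.
Efficient and near-optimal noise generation for streaming differential privacy.
In \emph{FOCS}, 2024. arXiv:2404.16706.

\bibitem[DNPR10]{DNPR}
C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum.
Differential privacy under continual observation.
In \emph{STOC}, 2010.

\bibitem[FHU23]{FHU}
H.~Fichtenberger, M.~Henzinger, and J.~Upadhyay.
Constant matters: fine-grained error bound on differentially private continual observation.
In \emph{ICML}, 2023.

\bibitem[HKU25]{HKU}
M.~Henzinger, N.~P. Kalinin, and J.~Upadhyay.
Binned group algebra factorization for differentially private continual counting.
arXiv:2504.04398, 2025.

\bibitem[HUU23]{HUU}
M.~Henzinger, J.~Upadhyay, and S.~Upadhyay.
Almost tight error bounds on differentially private continual counting.
In \emph{SODA}, 2023.

\bibitem[KMPL26]{KMPL}
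N.~P. Kalinin, R.~McKenna, R.~Pagh, and C.~H. Lampert.
DP-$\lambda$CGD: efficient noise correlation for differentially private model training.
arXiv:2601.22334, 2026.

\bibitem[KP70]{KP}
S.~Kwapie\'n and A.~Pe{\l}czy\'nski.
The main triangle projection in matrix spaces and its applications.
\emph{Studia Math.}, 34, 1970.

\bibitem[LMW26]{LMW}
H.~Lin, V.~Mirrokni, and D.~P. Woodruff.
A near-optimal lower bound for prefix-matrix factorizations.
arXiv:2608.08238, 2026.

\bibitem[Mat93]{Mat}
R.~Mathias.
The Hadamard operator norm of a circulant and applications.
\emph{SIAM J. Matrix Anal. Appl.}, 14, 1993.

\bibitem[Son26]{Song}
Y.~Song.
The cost of long memory: state, context, and stability complexity in sequence models.
arXiv:2610.08816, 2026.

\bibitem[TW14]{TW}
L.~N. Trefethen and J.~A.~C. Weideman.
The exponentially convergent trapezoidal rule.
\emph{SIAM Review}, 56, 2014.

\end{thebibliography}

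\end{document}
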